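# Stop-Gradient Reaches a Non-Collapsed State: Conserved Charge, Global Convergence, and Simplex Geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

Stop-gradient is widely used to prevent representation collapse, but the dynamics it generates are not a gradient flow and are hard to control. In a minimal model with $n$ frustrated classes, Yao, Li, and Liu showed that stop-gradient admits non-collapsed fixed points. We prove that training reaches such a point, and we determine its label geometry. A conserved matrix and the monotone decay of within-class fluctuations give lower bounds on class separation that hold at all times. In embedding dimension $d$, they protect the class contrasts for $d\ge4$, the label spread for $d\ge n+3$, and every pair of labels for $d\ge2n+1$. Each threshold is sharp in the worst case. For $d\ge 2n+1$, independently of the number of samples, the flow converges exponentially from an explicit open set of initial states that covers suitable orthogonal and Gaussian ensembles. When the conserved matrix is isotropic, the labels converge to a regular simplex whose edge length we compute. The projection head is trained at the same rate as the embeddings, and no symmetry or alignment is imposed on it. The convergence theorem also applies to soft labels and to a linear teacher–student model, where the student recovers the teacher's decision rule exactly.

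## I. Introduction

Non-contrastive methods such as BYOL [2] and SimSiam [3] learn useful representations from a loss that is minimized by a constant embedding. They avoid that minimum by combining a projection head with a stop-gradient. Explaining this requires control of whole trajectories, and the loss no longer provides it.

Yao, Li, and Liu [1] isolated the problem in a model whose variables are the embeddings themselves. A fraction $r$ of the samples is tied to every label, and this frustration pulls the labels together. Assuming an invertible head $W$, they found that stop-gradient permits non-collapsed fixed points, on which $W^2$ has eigenvalues $1$ and $1-r$. Their evidence that training approaches such points is numerical.

Related analyses mostly simplify the head or the data. Tian, Chen, and Ganguli [4] found a conservation law and studied isotropic data with a symmetric head. Wang et al. [5] set the head directly from the feature correlations and showed that nuisance features shrink. Tang et al. [6] keep the head at its optimum and use orthonormal initial features; see [7] for convergence of that flow. Wen and Li [8] train a restricted head on a specific two-feature distribution, and Ref. [9] studies the dynamics near the collapsed state.

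Two works come closest. Ponce et al. [10] treat a jointly trained head, general covariances, and weight decay. They describe the equilibria and leave convergence open. Arbel, Terver, and Ponce [11] prove convergence for an instantaneously optimal ridge head and function-space gradients. In their setting the collapsed state is among the stable limits.

In this work we prove global convergence to a non-collapsed state for the unmodified equations of [1]. To our knowledge, this is the first such theorem for an unconstrained, jointly trained linear head with non-isotropic data. That a conserved imbalance bounds singular values is known from supervised linear networks [12] and has been used against dimensional collapse [13]. Such a bound cannot separate classes by itself, since all the variance might be within-class noise. We add two steps. The noise cannot take back variance it has released, and on the limit set the residual error is confined to directions where it is strongly damped.

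Section II sets up the model. Section III proves the bounds valid at all times, and Sec. IV proves convergence and finds the limit. Section V treats soft labels and the teacher–student model. Section VI states what remains open.

## II. The Frustrated Model in Matrix Form

We write $\|\cdot\|$ for the Frobenius norm and $\|\cdot\|_2$ for the operator norm. Eigenvalues $\lambda_i$ and singular values $\mathrm{sv}_i$ are in decreasing order. Time is measured in units of the inverse learning rate.

### A. Equations of motion

There are $n\ge2$ labels with embeddings $v_i\in\mathbb R^d$. Label $i$ is paired with $a=(1-r)N\geq1$ private samples $u_{i\alpha}$. All labels are paired with the same $b=rN\geq 1$ shared samples $s_\alpha$. The loss of [1] is

$$
\ell=\tfrac12\sum_{\text{pairs }(x,v)}\big(|Wx-v|^2+|Wv-x|^2\big). \tag{1}
$$

Collect the $m=na+b+n$ embeddings as the columns of $Z\in\mathbb R^{d\times m}$. Let $A$ be the adjacency matrix of the pairing graph and $D$ its degree matrix, with entries $1$, $n$, and $N$. Stopping the gradient on the unprojected vector in each square gives

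$$
\dot Z=-W^TE,\qquad \dot W=-EZ^T,\qquad E=WZD-ZA. \tag{2}
$$

Lemma 1 and Theorems 1 and 2 hold for Eq. (2) with any symmetric $A$ and any $D\succ0$. We set

$$
P=AD^{-1},\qquad \chi=\|P\|_2,\qquad M=W^TW .
$$

### B. Signal and fluctuations

Let $\mathcal S\subseteq\mathbb R^m$ be a $D$-invariant subspace of dimension $k$ that contains the range of $A$. Its orthogonal complement lies in $\ker A$ and splits into eigenspaces of $D$, with eigenvalues $D_\beta$. In orthonormal bases of these spaces, $Z$ splits into a signal block $Y\in\mathbb R^{d\times k}$ and fluctuation blocks $F=(F_\beta)$. With $C_\beta=F_\beta F_\beta^T$,

$$
ZZ^T=YY^T+\sum_\beta C_\beta,\qquad \dot F_\beta=-D_\beta MF_\beta. \tag{3}
$$

In the frustrated model we use the decomposition of [1]. The space $\mathcal S$ is spanned by the indicators of the $n$ private groups, the shared group, and the $n$ labels, so $k=2n+1$. The fluctuation matrices $C_u$ and $C_s$ are the scatter matrices of the private and shared samples about their group means.

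The signal contains a three-dimensional *mean sector*, spanned by the normalized indicators $\bar e_u,\bar e_s,\bar e_v$ of all private samples, all shared samples, and all labels. There

$$
P\bar e_u=\sqrt a\,\bar e_v,\qquad P\bar e_s=\sqrt{b/n}\,\bar e_v,\qquad P\bar e_v=\frac{\sqrt a\,\bar e_u+\sqrt{nb}\,\bar e_s}{N}.
$$

The rest is a sum of $n-1$ *contrast planes*. For a unit vector $c\in\mathbb R^n$ with $\sum_ic_i=0$, let $e_v$ have entry $c_i$ on label $i$, and let $e_u$ have entry $c_i/\sqrt a$ on the private samples of class $i$. Then

$$
Pe_u=\sqrt a\,e_v,\quad Pe_v=\tfrac{\sqrt a}{N}e_u,\quad P^Te_v=\sqrt a\,e_u,\quad P^Te_u=\tfrac{\sqrt a}{N}e_v. \tag{4}
$$

Let $U$ and $V$ have columns $Ze_u$ and $Ze_v$, as $c$ runs over an orthonormal basis. Thus $\|V\|^2=\sum_i|v_i-\bar v|^2$ is the label spread, and $\|U\|^2=a\sum_i|\bar u_i-\bar u|^2$ measures the spread of the class means.

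The nonzero eigenvalues of $P$ are $\pm1$, each simple, and $\pm\sqrt{1-r}$, each of multiplicity $n-1$. Also

$$
\chi^2=\max\Big\{a+\frac bn,\ \frac{a+nb}{N^2}\Big\},\qquad a\le\chi^2<\frac m2. \tag{5}
$$

### C. The conserved charge

**Lemma 1.** *The charge $K=ZZ^T-W^TW$ is conserved, and every trajectory of Eq. (2) is bounded.*

*Proof.* Both $ZZ^T$ and $W^TW$ have derivative $-W^TEZ^T-ZE^TW$. This is the conservation law of [4]. Next,

$$
\tfrac12\tfrac{d}{dt}\|Z\|^2=-\langle WZ,E\rangle\le-\lambda_{\min}(D)\|WZ\|^2+\|A\|_2\|WZ\|\,\|Z\|.
$$

Conservation gives $\|WZ\|^2=\mathrm{tr}[(ZZ^T-K)ZZ^T]\ge\|Z\|^4/d-\lambda_1(K)\|Z\|^2$. Hence $\|Z\|$ decreases whenever it is large. Finally, $\|W\|^2=\|Z\|^2-\mathrm{tr}K$. ∎

We write $\kappa=\lambda_d(K)$ and $\bar\kappa=\lambda_1(K)$.

**Without stop-gradient.** For comparison, every trajectory of the full gradient flow of Eq. (1) collapses. The loss is quadratic in $Z$, so $\frac d{dt}\|Z\|^2=-4\ell$. Since $\ell$ is nonincreasing, $4t\,\ell(t)\le\|Z_0\|^2$. The shared samples alone give $\ell\ge\frac b2\|V\|^2$. Therefore $\|V(t)\|^2\le\|Z_0\|^2/(2rNt)$.

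## III. Stop-Gradient Keeps the Classes Apart at All Times

### A. A lower bound on the signal

For $i\le\min(d,k)$, define from the initial state

$$
g_i=\max\Big[\lambda_{i+\sum_\beta j_\beta}(K)-\sum_\beta\lambda_{1+j_\beta}\big(C_\beta(0)\big)\Big], \tag{6}
$$

where the maximum runs over integers $j_\beta\ge0$ with $i+\sum_\beta j_\beta\le d$.

Call the initialization *orthogonal with scale $\sigma$* if $Z_0Z_0^T=\sigma^2mI$ and all the $C_\beta(0)$, except at most one, are multiples of the identity. In the frustrated model the second requirement holds if the shared samples start at a common point or with isotropic scatter.

**Theorem 1.** *For all $t\ge0$, $\mathrm{sv}_i(Y(t))^2\ge g_i$. For an orthogonal initialization,*

$$
g_i\ge \mathrm{sv}_i(Y_0)^2-\|W_0\|_2^2. \tag{7}
$$

*Proof.* By Eq. (3),

$$
\tfrac d{dt}F_\beta^TF_\beta=-2D_\beta F_\beta^TMF_\beta\preceq0 .
$$

So every eigenvalue of each $C_\beta$ is nonincreasing. Conservation gives $YY^T+\sum_\beta C_\beta\succeq K$. Weyl's inequality $\lambda_{i+j}(X+X')\le\lambda_i(X)+\lambda_{1+j}(X')$ [14], applied once for each block, yields

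$$
\lambda_{i+\sum j_\beta}(K)\le\lambda_i(YY^T)+\sum_\beta\lambda_{1+j_\beta}\big(C_\beta(0)\big).
$$

For Eq. (7), let $C_1$ be the exceptional block and let the others sum to $c_0I$. Then $C_1(0)=(\sigma^2m-c_0)I-Y_0Y_0^T$. Choose $j_1=d-i$ and all other $j_\beta=0$. The sum in Eq. (6) becomes $\sigma^2m-\mathrm{sv}_i(Y_0)^2$, while $\lambda_d(K)=\sigma^2m-\|W_0\|_2^2$. If there are no fluctuation blocks, Eq. (7) is immediate. ∎

Deleting $p$ columns of $Y$ leaves a matrix whose $j$th singular value is at least $\mathrm{sv}_{j+p}(Y)$. Deleting the mean sector, then also $U$, or nothing, gives the following.

**Corollary 1.** *In the frustrated model, for all $t\ge0$,*

$$
\begin{aligned}
\|U\|^2+\|V\|^2&\ge g_4 &&\text{if } d\ge4,\\
\|V\|^2&\ge g_{n+3} &&\text{if } d\ge n+3,\\
\min_{i\ne j}|v_i-v_j|^2&\ge2g_{2n+1} &&\text{if } d\ge2n+1.
\end{aligned}
$$

By Eq. (7), these bounds are positive for every orthogonal initialization with $\mathrm{sv}_{\min(d,k)}(Y_0)>\|W_0\|_2$. Appendix A shows that, below each threshold, some such initialization makes the corresponding quantity vanish for all time.

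### B. Independent Gaussian embeddings

A trace version of the argument covers the usual Gaussian initialization.

**Proposition 1.** *In the frustrated model, let $d\ge4$ and let $Z_0$ have independent $\mathcal N(0,\sigma^2)$ entries. With probability at least $1-3e^{-d/2}$, for all $t\ge0$,*

$$
\|U\|^2+\|V\|^2\ge\|Y_0\|^2-\|W_0\|^2-3\sigma^2\big(k+4d+10\sqrt{md}\big).
$$

*Proof.* At time $t$, let $Q$ be an orthogonal projector of rank $d-3$ that annihilates the three mean columns of $Y$. Then $\|U\|^2+\|V\|^2\ge\mathrm{tr}\,QK-\sum_\beta\mathrm{tr}\,QC_\beta$. We have $\mathrm{tr}\,QK\ge\mathrm{tr}K-3\|Z_0\|_2^2$. Monotonicity of the eigenvalues gives $\mathrm{tr}\,QC_\beta\le\mathrm{tr}\,C_\beta(0)-3\lambda_d(C_\beta(0))$. Hence

$$
\|U\|^2+\|V\|^2\ge\|Y_0\|^2-\|W_0\|^2-3\Big[\|Z_0\|_2^2-\sum_\beta\lambda_d(C_\beta(0))\Big].
$$

A standard Gaussian $d\times p$ matrix satisfies $\mathrm{sv}_1\le\sqrt p+2\sqrt d$ with probability at least $1-e^{-d/2}$. The same holds for $\mathrm{sv}_d\ge\sqrt p-2\sqrt d$ [15], which implies $\mathrm{sv}_d^2\ge p-4\sqrt{pd}$. (The last bound is trivial if $p<4d$.) The two fluctuation blocks have $m-k$ columns in total. So the bracket is at most $\sigma^2[k+4d+(4+4\sqrt2)\sqrt{md}]$. ∎

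Since $\|Y_0\|^2$ concentrates at $\sigma^2kd$, the last term is a fraction $O\big(1/n+1/d+\sqrt{N/(nd)}\big)$ of it. Thus, if $n$ and $d$ are large, $nd\gg N$, and $\|W_0\|\ll\|Y_0\|$, the contrast sector keeps almost all of its initial weight forever.

## IV. Stop-Gradient Drives the Labels to a Regular Simplex

### A. Global convergence

**Theorem 2.** *Let $d\ge k$, and suppose that the initial state satisfies $\kappa>0$, $g:=g_k>0$, and*

$$
\chi\theta<2,\qquad\text{where}\quad\theta=\frac1{\sqrt\kappa}+\frac{\bar\kappa-\kappa}{\bar\kappa\sqrt g}. \tag{8}
$$

*Then $(Z,W)$ converges exponentially fast to a fixed point. At this point*

$$
WZ=ZP,\qquad Z^TZ\succeq\kappa\,\Pi_P, \tag{9}
$$

*where $\Pi_P$ is the orthogonal projector onto the range of $P^T$. The limiting head is diagonalizable. Its nonzero eigenvalues are those of $P$, with the same multiplicities.*

The hypotheses define an open set of initial states, and they do not require the initial residual to be small.

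*Proof.* Throughout the trajectory, $ZZ^T\succeq\kappa I$ by Lemma 1 and $Y^TY\succeq gI$ by Theorem 1.

**Step 1: the residual.** Differentiating $E$ gives

$$
\dot E=-EZ^TZD-WW^TED+W^TEA. \tag{10}
$$

Put $\mathcal E=\frac12\mathrm{tr}(ED^{-1}E^T)$, $p=\|EZ^T\|$, and $q=\|W^TE\|$. Then

$$
\dot{\mathcal E}=-p^2-q^2+\langle W^TE,\,EP^T\rangle. \tag{11}
$$

The last term comes from the stop-gradient and has no definite sign. Since $Z$ has a kernel when $d<m$, the term $p^2$ does not control it in general. We show that it does on the limit set.

**Step 2: the limit set.** Let $\Omega$ be the $\omega$-limit set of the trajectory. It is compact and consists of complete orbits, on which the two lower bounds above still hold. By Eq. (3),

$$
\tfrac d{dt}\|F\|^2=-2\sum_\beta D_\beta\|WF_\beta\|^2 .
$$

So $\|F\|$ is constant on $\Omega$, and $WF=0$ there.

Consider an orbit in $\Omega$. The fluctuation blocks $D_\beta WF_\beta$ of $E$ vanish, so $E$ reduces to its signal block $E_Y$. Also $\dot F=0$, and differentiating $WF=0$ gives $E_YY^TF=0$. Therefore, if $e^T$ is a row of $E_Y$, the vector $y=Ye$ satisfies $F^Ty=0$.

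Set $y'=(\bar\kappa I+M)^{-1}y$. Since $MF=0$, also $F^Ty'=0$. Conservation then gives

$$
YY^Ty'=(K+M)y'=Ye-(\bar\kappa I-K)y'.
$$

Apply the left inverse $Y^+=(Y^TY)^{-1}Y^T$, whose operator norm is at most $g^{-1/2}$:

$$
e=Y^Ty'+Y^+(\bar\kappa I-K)y'.
$$

Here $|y'|\le|y|/\bar\kappa$, and

$$
|Y^Ty'|^2=y'^T(K+M)y'\le y'^T(\bar\kappa I+M)y'\le|y|^2/\bar\kappa .
$$

Hence $|e|\le\theta|y|$. Summing over rows gives $\|E\|\le\theta p$ on $\Omega$.

On $\Omega$, Eq. (11) now yields

$$
\dot{\mathcal E}\le-p^2-q^2+\chi q\|E\|\le-\big(\theta^{-2}-\chi^2/4\big)\|E\|^2 .
$$

By Eq. (8), $\mathcal E$ decays at a uniform exponential rate along orbits in $\Omega$. These orbits are bounded for all negative times, so $\mathcal E=0$ on $\Omega$. Thus $E(t)\to0$ along the original trajectory.

**Step 3: exponential decay.** We return to that trajectory. Below, $C$ and $c$ denote positive constants independent of time. Let

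$$
\Pi=Z^T(ZZ^T)^{-1}Z,\qquad H=P(I-\Pi).
$$

Then $\|E\Pi\|\le p/\sqrt\kappa$. From $ED^{-1}=WZ-ZP$ we get $ED^{-1}(I-\Pi)=-ZH$. The columns of $H$ lie in the range of $P$, which is contained in $\mathcal S$. Therefore

$$
\|H\|\le g^{-1/2}\|ZH\|\le C\|E\|. \tag{12}
$$

Write $EP^T=E\Pi P^T+EH^T$ in Eq. (11). This gives

$$
\dot{\mathcal E}\le-\Big(1-\frac{\chi}{2\sqrt\kappa}\Big)(p^2+q^2)+C\|E\|^3, \tag{13}
$$

and the bracket is positive by Eq. (8).

It remains to bound $\|E\|$ by $p+q$. With $P^+$ the pseudoinverse, $H=PP^+H$, so $ZH=(WZ-ED^{-1})P^+H$. Hence

$$
\begin{aligned}
2\mathcal E&=\langle E\Pi,ED^{-1}\rangle-\langle E,ZH\rangle\\
&=\langle E\Pi,ED^{-1}\rangle-\langle W^TE,ZP^+H\rangle+\langle E,ED^{-1}P^+H\rangle .
\end{aligned}
$$

By Eq. (12), $\|E\|^2\le C(p+q)\|E\|+C\|E\|^3$. Since $E\to0$, we have $\|E\|\le C(p+q)$ at late times. Equation (13) then becomes $\dot{\mathcal E}\le-c\,\mathcal E$. By Eq. (2) the velocity also decays exponentially, so the trajectory converges exponentially to a point.

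**Step 4: the limit.** There $E=0$, which is $WZ=ZP$. By Eq. (12), $H=0$, so the row space of $Z$ contains the range of $P^T$. The nonzero eigenvalues of $Z^TZ$ are at least $\kappa$, which proves Eq. (9).

The matrix $P$ is similar to $D^{-1/2}AD^{-1/2}$ and is therefore diagonalizable. The surjection $Z$ maps an eigenbasis of $P$ to a spanning set of eigenvectors of $W$ and zero vectors. It is injective on $\mathcal S$, which contains all eigenvectors of $P$ with nonzero eigenvalue. This proves the spectral statement. ∎

### B. Initializations that are covered

**Corollary 2.** *In the frustrated model with $d\ge2n+1$, the hypotheses of Theorem 2 hold in the following cases.*

*(a) The initialization is orthogonal with $\sigma\ge1$, $Y_0$ has full column rank, and $\|W_0\|_2^2\le\frac12\mathrm{sv}_k(Y_0)^2$.*

*(b) With probability tending to one as $N\to\infty$, for the following Gaussian ensemble. The entries of $F$ are $\mathcal N(0,\sigma^2)$ and those of $Y$ are $\mathcal N(0,\tau^2)$, all independent. The quantities $n,d,r,W_0$, and $\sigma^2>1/(4n)$ are fixed, and $\sqrt N\ll\tau^2\ll N$.*

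*Proof.* (a) By Eq. (7), $\bar\kappa-\kappa\le\|W_0\|_2^2\le g$. Also $\kappa\ge\sigma^2m/2\ge\bar\kappa-\kappa$. Hence $\theta^2\le4/\kappa\le8/(\sigma^2m)$, and Eq. (5) gives $\chi\theta<2$.

(b) All orders are in probability. Each $C_\beta(0)$ is a multiple of the identity up to $O(\sqrt N)$. Taking $j_\beta=0$ in Eq. (6) gives $g\ge\mathrm{sv}_k(Y_0)^2-O(\sqrt N)$. The ratio $\mathrm{sv}_k(Y_0)/\tau$ has a fixed law with no atom at zero. Further, $\bar\kappa-\kappa=O(\tau^2)$ and $\kappa=\sigma^2m(1+o(1))$. Since $\chi^2/m\to1/n$, we obtain $\chi\theta\to1/(\sigma\sqrt n)<2$. ∎

For example, take $W_0=0$ and $F_s=0$, and let $(Y_0,F_u)$ be $\sqrt m$ times a uniformly random matrix with orthonormal rows. Then (a) holds with probability one. In (b), the labels start at a large scale, but the class means of the samples have variance only $\tau^2/a\to0$.

### C. Geometry of the limit

Define

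$$
f_\kappa(z)=\frac\kappa2+\sqrt{\frac{\kappa^2}4+z},\qquad \Phi_\kappa(x)=f_\kappa\Big(\frac a{N^2}f_\kappa(ax)\Big).
$$

The function $\Phi_\kappa$ is increasing, concave, sublinear, and positive at zero. It therefore has a unique positive fixed point $\Lambda(\kappa)$. Its iterates from zero converge to $\Lambda(\kappa)$, and $x\le\Phi_\kappa(x)$ holds exactly when $x\le\Lambda(\kappa)$.

**Theorem 3.** *In the frustrated model, under the hypotheses of Theorem 2, the limit satisfies $Wu_{i\alpha}=v_i$, $Ws_\alpha=\bar v$, and*

$$
2\Lambda(\kappa)\le|v_i-v_j|^2\le2\Lambda(\bar\kappa)\qquad(i\ne j). \tag{14}
$$

*Here $\kappa<\Lambda(\kappa)<\kappa+3/N$, and likewise for $\bar\kappa$. If $K=\kappa I$, the labels form a regular simplex of edge $\sqrt{2\Lambda(\kappa)}$. The eigenvalues of $W^2$ are $1$, $1-r$, and $0$, with multiplicities $2$, $2n-2$, and $d-2n$.*

*Proof.* The first two identities are columns of $E=0$, and the spectrum follows from Theorem 2. Let $G=Z^TZ$. Multiply $ZZ^T=K+W^TW$ by $Z^T$ on the left and $Z$ on the right, and use $WZ=ZP$:

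$$
\kappa G+P^TGP\preceq G^2\preceq\bar\kappa G+P^TGP. \tag{15}
$$

Take the contrast plane with $c_i=-c_j=1/\sqrt2$. Put $x=e_v^TGe_v=\frac12|v_i-v_j|^2$ and $y=e_u^TGe_u$.

*Upper bound.* For a unit vector $e$, $(e^TGe)^2\le e^TG^2e$. Equations (4) and (15) therefore give

$$
x^2\le\bar\kappa x+\frac a{N^2}y,\qquad y^2\le\bar\kappa y+ax .
$$

Hence $x\le\Phi_{\bar\kappa}(x)$, so $x\le\Lambda(\bar\kappa)$.

*Lower bound.* Work on the range of $G$. It contains the range of $P^T$, and hence $e_u$ and $e_v$. On it $G\succeq\kappa I$, and Eq. (15) reads

$$
\big(G-\tfrac\kappa2I\big)^2\succeq\tfrac{\kappa^2}4I+P^TGP .
$$

The square root is operator monotone [14], so $f_\kappa$ is too, and $G\succeq f_\kappa(P^TGP)$.

Suppose $G\succeq z\,e_ve_v^T$ for some $z\ge0$. By Eq. (4), $P^TGP\succeq az\,e_ue_u^T$, so $G\succeq f_\kappa(az)\,e_ue_u^T$. Repeating the step gives $G\succeq\Phi_\kappa(z)\,e_ve_v^T$. Iterating from $z=0$ proves $x\ge\Lambda(\kappa)$.

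*Size of $\Lambda$.* We have $\Lambda(\Lambda-\kappa)=(a/N^2)f_\kappa(a\Lambda)$ and $f_\kappa(a\Lambda)\le\kappa+\sqrt{a\Lambda}$. Thus

$$
0<\Lambda-\kappa\le\frac a{N^2}\Big(1+\sqrt{a/\kappa}\Big)<\frac3N ,
$$

because $\kappa>\chi^2/4\ge a/4$. The same argument applies to $\bar\kappa$. ∎

**Discussion.** For the random orthogonal initialization above, the limiting label distances are not random: each squared distance equals $2m+O(1/N)$. In case (b), they all equal $2\sigma^2m(1+o(1))$. For $K=\kappa I$, frustration changes the squared edge by less than $6/N$, whereas without stop-gradient any $r>0$ drives it to zero.

The limit has the simplex structure familiar from neural collapse [16], here obtained without fixed targets, negative pairs, or weight decay. The head necessarily becomes singular, so these limits lie outside the invertible class analyzed in [1].

## V. From Shared Samples to Soft Labels and a Linear Teacher–Student Model

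Both models below have at most one fluctuation block, so every $Z_0$ with $Z_0Z_0^T=\sigma^2mI$ is an orthogonal initialization. Take $W_0=0$ and $Z_0$ uniformly random subject to this constraint. If $k\le d\le m$ and $\sigma^2m>\chi^2/4$, Theorem 2 applies with probability one, with $\kappa=\sigma^2m$.

### A. Soft labels

Pair sample $x_\alpha$ with label $i$ with weight $B_{\alpha i}\ge0$ in Eq. (1). Assume that $B$ has rank $n$ and rows summing to one. The classes may be unbalanced and the confusion between them is otherwise arbitrary. With $\Delta=\mathrm{diag}(\sum_\alpha B_{\alpha i})$,

$$
A=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},\qquad D=\begin{pmatrix}I&0\\0&\Delta\end{pmatrix}.
$$

Take $\mathcal S=\mathrm{ran}\,B\oplus\mathbb R^n$, which is also the range of $P^T$. Then $k=2n$. Since $P^T$ is row-stochastic, $\chi^2\le m$, and $\sigma>1/2$ suffices. In the limit, Eq. (9) gives

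$$
Wx_\alpha=\sum_iB_{\alpha i}v_i,\qquad\Big|\sum_ic_iv_i\Big|^2\ge\sigma^2m\sum_ic_i^2\quad\text{for all }c\in\mathbb R^n.
$$

The labels are linearly independent, so each projected embedding determines its sample's label distribution exactly. The nonzero eigenvalues of $W^2$ are those of the confusion matrix $B^TB\Delta^{-1}$, with doubled multiplicities.

### B. Teacher–student model

Let the labels $y=\pm1$ be balanced. Write the input as $x=hw+x_\perp$, where $w$ is the unit teacher direction and $h=w^Tx$. Assume

$$
\mathbb E h=0,\qquad q_1=\mathbb E[yh]>0,\qquad q_2=\mathbb E h^2<\infty,\qquad \mathbb E[x_\perp\mid h,y]=0,
$$

and that $x_\perp$ has nonzero isotropic covariance on $w^\perp$. The population version of the corrupted data in [1] has this form for $r<1/2$.

The student embeds $x$ as $W_ex+b_e$. Set $Z=(W_e,b_e,v_+,v_-)$. Let $\xi=(x,1,0,0)$, and let $\eta$ be the coordinate vector of label $y$. Stop-gradient training on the population loss is Eq. (2) with

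$$
D=\mathbb E[\xi\xi^T+\eta\eta^T],\qquad A=\mathbb E[\xi\eta^T+\eta\xi^T].
$$

The signal is spanned by $w$, the bias coordinate, and the two label coordinates. Thus $k=4$, whatever the input dimension. On these three parts $D$ equals $q_2$, $1$, and $\frac12I$. Computing $ZP\xi$ in Eq. (9) gives, for every input,

$$
W(W_ex+b_e)=\frac{v_++v_-}2+\frac{q_1}{q_2}\,(w^Tx)\,\frac{v_+-v_-}2,\qquad |v_+-v_-|^2\ge2\sigma^2m .
$$

The label nearest to the projected embedding is therefore $\mathrm{sign}(w^Tx)$. For $d\ge4$, the student recovers the teacher's rule exactly, despite the corrupted samples.

## VI. Summary and Outlook

The analysis of [1] showed that stop-gradient allows non-collapsed states. We have shown that, for $d\ge2n+1$ and an explicit open set of initial states, the labels stay apart throughout training and converge exponentially. Their final distances are set by the conserved charge.

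Several questions remain open.

- For $d\le2n$, we prove the bounds of Sec. III and the local stability result of Appendix B, but not global convergence.
- For identically distributed Gaussian embeddings, Proposition 1 controls only the combined contrast of samples and labels.
- The thresholds are sharp for statements about every admissible initialization. They may be lower for almost every initialization.
- We do not bound the transient that precedes exponential decay.

Weight decay and finite steps also break the exact conservation law, and would need a separate analysis.

## Appendix A: Sharpness of the Thresholds

Let the columns of $J\in\mathbb R^{m\times d}$ be an orthonormal basis of a subspace $\mathcal R\subseteq\mathcal S$. Set $Z=\sqrt L\,J^T$ and $W=J^TPJ$. Then $F=0$ and $YY^T=LI$. For large $L$ this is an orthogonal initialization with $\mathrm{sv}_d(Y)>\|W\|_2$. Its residual is

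$$
E=-\sqrt L\,J^TP(I-JJ^T)D .
$$

For $3\le d\le 2n$, span $\mathcal R$ by the mean sector, $p$ complete contrast planes, and the vectors $e_u$ of $q$ further planes. All these planes are mutually orthogonal, with $d=3+2p+q$ and $p+q\le n-1$.

The rows of $E$ belonging to the mean sector and the complete planes vanish. By Eq. (4), each remaining row is a multiple of a vector $e_v^T$ orthogonal to $\mathcal R$, and the corresponding row of $W$ vanishes. Hence $EZ^T=0$ and $W^TE=0$, so the state is stationary.

- For $d=3$, we have $U=V=0$.
- For $3\le d\le n+2$, take $p=0$. Then $V=0$.
- For $n+2\le d\le2n$, take $p=d-n-2$ and $q=n-1-p$. Since $p\le n-2$, the complete planes can all be chosen with $c_1=c_2$. Then $v_1=v_2$.

For $d\le2$, span $\mathcal R$ by eigenvectors of $P^T$ in the mean sector. Then $E=0$ and $U=V=0$.

## Appendix B: Stable Fixed Points in Low Dimension

Choose a basis with $A\phi_j=\mu_jD\phi_j$ and $\phi_i^TD\phi_j=\delta_{ij}$. Order it so that $\mu_1,\dots,\mu_d$ are nonzero, and let $J=(\phi_1,\dots,\phi_d)$. Then $Z=\sqrt L\,J^T$ and $W=\mathrm{diag}(\mu_1,\dots,\mu_d)$ form a fixed point with $E=0$.

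**Proposition 2.** *Let $L$ be sufficiently large. If $\mu_i(\mu_i-\mu_j)\ge0$ for all $i\le d<j$, this point is Lyapunov stable, and all nearby trajectories converge exponentially to nearby fixed points. Otherwise it is unstable.*

An analogous selection of leading modes was proved for an optimal head in [11].

*Proof.* The Jacobian of Eq. (2) is the differential of $E$ followed by the map $E\mapsto(-W^TE,-EZ^T)$. Reversing the order of the two factors preserves the nonzero eigenvalues and their multiplicities, and gives the linear map in Eq. (10). On row $i$ of $E$, transposed, this map is $-T_i$, where

$$
T_i=L\,DJJ^T+B_i,\qquad B_i=\mu_i^2D-\mu_iA=\sum_j\mu_i(\mu_i-\mu_j)D\phi_j\phi_j^TD .
$$

The matrix $DJJ^T$ is a projector of rank $d$. By first-order perturbation theory [17], $d$ eigenvalues of $T_i$ equal $L+O(1)$ as $L\to\infty$. The others converge to the eigenvalues of

$$
(I-DJJ^T)B_i=\sum_{j>d}\mu_i(\mu_i-\mu_j)D\phi_j\phi_j^TD
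$$

on $\ker J^T$. This operator is symmetric, and its eigenvalues have the signs of the coefficients in the sum. A negative coefficient therefore gives instability.

Suppose there is none, and let $\nu$ count the pairs $i\le d<j$ with $\mu_i=\mu_j$. The Jacobian then has at least $dm-\nu$ eigenvalues with negative real part. The $P^T$-invariant subspaces near the row space of $Z$ form a product of Grassmannians of dimension $\nu$. Each choice of basis in such a subspace gives a fixed point with $E=0$. These points form a manifold of dimension $d^2+\nu$.

The two counts add up to the dimension $dm+d^2$ of the phase space. When all eigenvalues transverse to a manifold of fixed points have negative real part, the point is stable and nearby trajectories converge exponentially to points of the manifold [18]. ∎

In the frustrated model with $2\le d\le2n$, choose the positive eigenvalues in decreasing order and then, if needed, the negative ones starting from $-1$. This gives a stable fixed point with $\mathrm{rank}\,V=\min(d,n)-1$. A choice that uses only $\pm\sqrt{1-r}$ is unstable, so stability requires a collapsed direction. For $d=2$, the choice $\{1,-1\}$ is stable and fully collapsed. In that dimension, collapse and class separation both have open basins of attraction.
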